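\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ti}{\mathrm i}
\newcommand{\X}{\mathbf X}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\bxi}{\boldsymbol\xi}

\begin{document}

\title[Eight-vertex polynomials and Painlev\'e VI]
{Special polynomials of the supersymmetric eight-vertex model as Painlev\'e VI tau functions: an algebraic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren identified a four-dimensional lattice of determinants, related to the supersymmetric eight-vertex model, with the tau functions generated by an algebraic Picard solution of Painlev\'e VI. We give a short algebraic proof of this theorem, including the exact normalization. Both lattices satisfy the same three-term bilinear difference equations, and it remains to compare twelve initial values. For the determinants, the equations follow from a Pl\"ucker relation and one Wronskian. The same Wronskian shows that the determinants do not vanish.
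\end{abstract}

\maketitle

\section{Introduction}

Rosengren \cite{r1} defined rational functions $t^{(\bk)}(\zeta)$, indexed by vectors $\bk\in\mathbb Z^4$ with even coordinate sum, by specializing an explicit determinant. They unify several families of polynomials arising from the eight-vertex and three-colour models. His theorem \cite[Thm.~4.2]{r3} states that, up to explicit factors, they are the tau functions of Painlev\'e VI obtained by B\"acklund transformations from an algebraic Picard solution. It contains conjectures of Bazhanov and Mangazeev \cite{bm} as special cases.

The only proof known to us is spread over the three papers \cite{r1,r2,r3}; see \cite{rs} for an overview. First, an analysis at the cusps of a modular curve shows that the determinants do not vanish. This is used to derive an elliptic Schr\"odinger equation, whose constant term needs a separate computation, and from it two differential recursions. Finally, these recursions and four symmetries are matched with properties of the tau functions, realized as modular functions. Hagendorf and Rosengren \cite[\S 1]{hr} point out that the result appears only at the end of long computations.

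Here we prove the theorem directly from the definitions of its two sides, without theta functions, modularity, asymptotics or differential recursions. We regard $t^{(\bk)}$ as the determinant of a Pad\'e problem for the roots of a cubic equation. The Wronskian of the remainders is symmetric in the roots, and is therefore a polynomial, of which we know all zeros but at most one. Together with a Pl\"ucker relation, this gives a system of bilinear difference equations whose coefficients do not depend on $\bk$. On the Painlev\'e side, the same system says only that $1-q$ and $t-q$ are linear combinations of $1$ and $q$. What is left is to evaluate the two sides at a few lattice points, which we do by hand.

The ingredients have precedents. The bilinear identities for tau functions are those of Masuda \cite[Eq.~(3.28)]{m} in another normalization. Organizing such identities by orthonormal frames is familiar from the work of Ohta, Ramani and Grammaticos on the $E_8$ lattice, see \cite{n}. Counting zeros of a Wronskian of Pad\'e remainders goes back to Laguerre, and was applied to Painlev\'e equations by Magnus \cite{ma} and Yamada \cite{y}. Lemma~\ref{cl} and minor relations for the determinants occur in other forms in \cite{r1}. We were also guided by Hitchin's solutions with dihedral monodromy \cite{h} and by the determinant formulas for Schlesinger transformations \cite{imt,jm}. None of these results is assumed below.

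In \S\ref{ps} we recall the definition of the tau functions. In \S\ref{ds} we define the determinants and prove their bilinear identities and their non-vanishing. Rosengren's theorem is stated and proved in \S\ref{is}, as Theorem~\ref{mt}.

\section{Painlev\'e VI}\label{ps}

\subsection{B\"acklund transformations}
We use Okamoto's B\"acklund transformations \cite{o} with the conventions of \cite[\S 2]{r3}. Let $\mathcal F$ be the field generated over $\mathbb C$ by $\alpha_0,\dots,\alpha_4$, $q$, $p$, $t$, $u$, $v$ and $\tau_0,\dots,\tau_4$, subject to
$$\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1,\qquad u^2v^4=t,\qquad u^4v^2=1-t.$$
Here $q$ and $p$ are the canonical variables of Painlev\'e VI, $t$ is the time and the $\alpha_j$ are the parameters. The logarithmic derivatives of the $\tau_j$ are Hamiltonians, but we will not need the derivation on $\mathcal F$.

For $j\neq 2$, the automorphism $s_j$ sends $(\alpha_j,\alpha_2)$ to $(-\alpha_j,\alpha_2+\alpha_j)$, and $s_2$ sends $(\alpha_j,\alpha_2)$ to $(\alpha_j+\alpha_2,-\alpha_2)$. The automorphisms $r_1$ and $r_3$ permute the indices of $\alpha_j$ and $\tau_j$, $j\neq 2$, by $(01)(34)$ and $(03)(14)$, respectively. The rest of the action is as follows, with all generators not mentioned being fixed.
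$$\renewcommand{\arraystretch}{1.5}
\begin{array}{|c||c|c|l|}
\hline
 & q & p & \\
\hline\hline
s_0 & q & p-\frac{\alpha_0}{q-t} & \tau_0\mapsto \ti(t-q)\tau_2/(u^2v^2\tau_0)\\
s_1 & q & p & \tau_1\mapsto \ti uv\tau_2/\tau_1\\
s_2 & q+\frac{\alpha_2}p & p & \tau_2\mapsto p\tau_0\tau_1\tau_3\tau_4/\tau_2\\
s_3 & q & p-\frac{\alpha_3}{q-1} & \tau_3\mapsto (1-q)\tau_2/(u\tau_3)\\
s_4 & q & p-\frac{\alpha_4}{q} & \tau_4\mapsto q\tau_2/(v\tau_4)\\
r_1 & \frac{t(q-1)}{q-t} & \frac{(t-q)((q-t)p+\alpha_2)}{t(t-1)} & \tau_2\mapsto (q-t)\tau_2/(u^3v^3),\quad v\mapsto -v\\
r_3 & \frac tq & -\frac{q(qp+\alpha_2)}t & \tau_2\mapsto \ti q\tau_2/(uv^2),\quad u\mapsto -u\\
\hline
\end{array}$$
This is an action of the extended affine Weyl group $\mathcal W=\mathbb Z^4\rtimes\langle s_1,s_2,s_3,s_4\rangle$ of type $D_4$. The subgroup $\mathbb Z^4$ has the basis
\begin{align*}
T_1&=r_1s_1s_2s_3s_4s_2s_1, & T_2&=s_0s_2s_1s_3s_4s_2s_1s_3s_4s_2,\\
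T_3&=r_3s_3s_2s_1s_4s_2s_3, & T_4&=r_1r_3s_4s_2s_1s_3s_2s_4.
\end{align*}
For $\bl=(l_1,l_2,l_3,l_4)\in\mathbb Z^4$, put $T^{\bl}=T_1^{l_1}T_2^{l_2}T_3^{l_3}T_4^{l_4}$. Counting the factors $r_1$ and $r_3$ gives
\begin{equation}\label{tuv}
T^{\bl}(u)=(-1)^{l_3+l_4}u,\qquad T^{\bl}(v)=(-1)^{l_1+l_4}v.
\end{equation}

\subsection{Tau functions}
The lattice of tau functions is $\tau_{\bl}=T^{\bl}(\tau_0)$. We put $l_0=-l_1-2l_2-l_3-l_4$ and also write $\tau_{\bl}=\tau(\bm)$, where
$$\bm=(m_0,m_1,m_3,m_4)=(l_0+1,l_1,l_3,l_4).$$
Call an integer vector \emph{even} or \emph{odd} according to the parity of its coordinate sum. Then $\bm$ runs through the odd vectors.

In these coordinates, the standard affine action of $\mathcal W$ on $\mathbb R^4$ is as follows. For $j\neq 2$, $s_j$ changes the sign of $m_j$. The reflection $s_2$ adds $(1-\sum_j m_j)/2$ to each coordinate, and $r_1$, $r_3$ permute the indices as above. Then $T^{\bl}$ is the translation by $(l_0,l_1,l_3,l_4)$. Since $s_1,\dots,s_4$ fix both $\tau_0$ and the point $(1,0,0,0)$, we have
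\begin{equation}\label{eqv}
g(\tau(\bm))=\tau(g\bm),\qquad g\in\mathcal W.
\end{equation}
In particular, $\tau_0$, $\tau_1$, $\tau_3$, $\tau_4$ are the values of $\tau(\bm)$ at the four standard basis vectors.

\subsection{Seed solution}
Throughout the paper, $K=\mathbb C(\zeta)$ and
$$a=\zeta,\qquad b=\zeta+1,\qquad c=\zeta-1,\qquad d=\zeta+2,\qquad e=2\zeta+1.$$
We embed $\mathbb C(t)$ in $K$ by
\begin{equation}\label{tz}
t=ad^3/e^3,\qquad\text{so that}\qquad 1-t=-bc^3/e^3,
\end{equation}
and work in $\mathcal F\otimes_{\mathbb C(t)}K$, with $\mathcal W$ acting trivially on $K$. The Picard solution considered in \cite{bm,r3} is the specialization
\begin{equation}\label{seed}
\X:\qquad \alpha_0=\alpha_1=\alpha_3=\alpha_4=0,\qquad \alpha_2=\frac12,\qquad q=\frac{ad}e,\qquad p=-\frac e{2cd}.
\end{equation}
Let $\mathcal O$ be the ring of rational functions of $\alpha_j$, $q$, $p$ over $K$ that are regular at this point. Then $\X:\mathcal O\to K$ is a homomorphism, and any element with non-zero image is a unit in $\mathcal O$.

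In \cite{r3}, $\X$ is extended to $u$, $v$ and $\tau_j$ by certain eta quotients. We will see that these generators cancel in Theorem~\ref{mt}, so the choice of extension does not matter.

\section{The determinants}\label{ds}

\subsection{Definition}
Consider the polynomials
\begin{gather*}
f(x)=dx-a,\qquad h(x)=x^2(x-e),\qquad g_0(x)=f(x)(e-3x),\qquad g_1(x)=x(x-e)(dx-3a),\\
G(x,y)=\frac{f(x)h(y)-h(x)f(y)}{y-x}=f(x)y^2+f(x)(x-e)y-ax(x-e).
\end{gather*}
They satisfy
\begin{equation}\label{gxx}
g_1(x)-xg_0(x)=2G(x,x)=4x(x-a)(dx-e).
\end{equation}
The discriminant of $G(x,y)$ with respect to $y$ is $D(x)=d^2\prod_{j=0}^3(x-\xi_j)$. Its zeros, and the values that we need there, are as follows.
\begin{equation}\label{val}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|c|}
\hline
j & \xi_j & f(\xi_j) & h(\xi_j) & g_0(\xi_j) & g_1(\xi_j) & D'(\xi_j)\\
\hline\hline
0 & e & 2b^2 & 0 & -4b^2e & 0 & 8ab^2e\\
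1 & a/d & 0 & -2a^2b^2/d^3 & 0 & 4a^2b^2/d^2 & -8a^2b^2/d\\
2 & ae/d & 2a^2 & -2a^2e^3/d^3 & -4a^2ce/d & -4a^2ce^2/d^2 & -8a^2bce/d\\
3 & 1 & 2 & -2a & 4c & 4ac & 8abc\\
\hline
\end{array}
\end{equation}
With $\xi_{ij}=\xi_i-\xi_j$ and $G_{ij}=G(\xi_i,\xi_j)$, it follows that
\begin{equation}\label{dif}
\begin{gathered}
(\xi_{01},\xi_{02},\xi_{03},\xi_{12},\xi_{13},\xi_{23})=\tfrac2d\,(b^2,\,e,\,ad,\,-a^2,\,-1,\,bc),\\
G_{01}=G_{12}=G_{13}=2a^2b^2/d^2,\qquad G_{02}=2a^2b^2e^2/d^2,\qquad G_{03}=2b^2.
\end{gathered}
\end{equation}
The cubic map $w=h(x)/f(x)$ sends the points $\xi_j$ to
$$w_0=0,\qquad w_1=\infty,\qquad w_2=-e^3/d^3,\qquad w_3=-a.$$
These are distinct, with $w_3/w_2=t$. Together with \eqref{gxx}, this shows that $G_{ij}\neq 0$ for all $i$ and $j$.

To an unbarred variable $x$ and a barred variable $\bar x$ we attach the rows of length $2N$
\begin{align*}
x:&\quad (f^{N-1},\ xf^{N-1},\ f^{N-2}h,\ xf^{N-2}h,\ \dots,\ h^{N-1},\ xh^{N-1}),\\
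\bar x:&\quad (g_0f^{N-1},\ g_1f^{N-1},\ g_0f^{N-2}h,\ g_1f^{N-2}h,\ \dots,\ g_0h^{N-1},\ g_1h^{N-1}),
\end{align*}
where all polynomials are evaluated at $x$. A list of $2N$ variables in square brackets denotes the determinant of the corresponding rows. For $\bx=(x_1,\dots,x_{2N-n})$ and $\by=(y_1,\dots,y_n)$, let
$$F(\bx;\by)=\frac{[\bx,\bar\by]}{C(\bx;\by)},\qquad
C(\bx;\by)=(-1)^{\binom n2}2^n\prod_{i<j}(x_j-x_i)\prod_{i<j}(y_j-y_i)\prod_{i,j}G(x_i,y_j).$$
The function $F$ is symmetric in $\bx$ and in $\by$. The Vandermonde factors divide the determinant, so the variables may be specialized freely among the points $\xi_j$.

For $\bk=(k_0,k_1,k_2,k_3)\in\mathbb Z^4$, put $k_j^\pm=\max(\pm k_j,0)$ and let $\bxi^{\bk^\pm}$ be the list containing $k_j^\pm$ copies of $\xi_j$ for each $j$. For even $\bk$, Rosengren's definition \cite[\S 2]{r1} reads
$$t^{(\bk)}=F(\bxi^{\bk^+};\bxi^{\bk^-})\in K.$$
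(Our two rows are his $(P_j(x))_j$ and $((\hat\sigma P_j)(x))_j$.) Define non-zero numbers $Y_k$, $k\in\mathbb Z$, by
\begin{equation}\label{yr}
Y_{k+1}Y_{k-1}=2(2k+1)Y_k^2,\qquad Y_0=Y_1=1,
\end{equation}
so that $Y_{-1}=2$ and $Y_{-2}=-8$. We will work with
$$\hat t(\bk)=Y_{k_0}Y_{k_1}Y_{k_2}Y_{k_3}\,t^{(\bk)}.$$

\begin{lemma}\label{cl}
We have $F(z,\bx;z,\by)=F(\bx;\by)$. Hence, if $\bx$ and $\by$ are lists of points $\xi_j$, and $k_j$ is the multiplicity of $\xi_j$ in $\bx$ minus its multiplicity in $\by$, then $F(\bx;\by)=t^{(\bk)}$.
\end{lemma}

\begin{proof}
In $[z,\bar z,\bx,\bar\by]$, subtract from each pair of columns $h(z)/f(z)$ times the preceding pair, working from right to left. The first two rows then vanish outside the first two columns. By \eqref{gxx},
$$[z,\bar z,\bx,\bar\by]=2G(z,z)\prod_{x\in\bx,\by}(x-z)G(z,x)\cdot[\bx,\bar\by].$$
The prefactor equals $(-1)^nC(z,\bx;z,\by)/C(\bx;\by)$, and moving $\bar z$ past $\bx$ gives another sign $(-1)^n$.
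\end{proof}

\subsection{A Wronskian}
Let $A,B\in K[w]$ have degree less than $N$. With $w=h(x)/f(x)$, put
\begin{equation}\label{rs}
R=f^{N-1}\big(A(w)+xB(w)\big),\qquad S=f^{N-1}\big(g_0A(w)+g_1B(w)\big).
\end{equation}
These are the polynomials in $x$ obtained by multiplying the rows $x$ and $\bar x$ by the same column vector. Define
$$W=2D(R'S-RS')+D'RS,\qquad L_j=f(\xi_j)h-h(\xi_j)f=(x-\xi_j)G(x,\xi_j).$$

\begin{lemma}\label{wl}
Suppose that, for each $j$, $R$ and $S$ vanish at $\xi_j$ to order at least $k_j^+$ and $k_j^-$, respectively. Then $W$ is $\prod_jL_j^{|k_j|}$ times a homogeneous polynomial in $f$ and $h$ of degree $2N-\sum_j|k_j|$.
\end{lemma}

\begin{proof}
Let $z_1=x$, $z_2$, $z_3$ be the roots of the monic cubic $h(z)-wf(z)$. Then $z_2$ and $z_3$ are the roots of $G(x,z)$, so
$$z_2+z_3=e-x,\qquad z_2z_3=-ax(x-e)/f,\qquad z_2-z_3=\sqrt D/f.$$
Put $\psi_1=(z_2-z_3)(A+z_1B)$, and define $\psi_2$ and $\psi_3$ by cyclic permutation. Then
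\begin{equation}\label{psi}
\psi_1+\psi_2+\psi_3=0,\qquad \psi_1=\sqrt D\,R/f^N,\qquad \psi_2-\psi_3=S/f^N.
\end{equation}
By the first of these identities,
$$\Omega=(z_1-z_2)(z_1-z_3)(z_2-z_3)\,(\psi_2\,\partial_w\psi_1-\psi_1\,\partial_w\psi_2)$$
is symmetric in the roots. Since $\partial_wz_1=f(z_1)/\big((z_1-z_2)(z_1-z_3)\big)$, and similarly for $z_2$ and $z_3$, it is a polynomial in $w$ and the roots. Hence $\Omega\in K[w]$.

Inserting \eqref{psi} gives $W=4f^{2N}\Omega(w)$. As $W$ is regular at $\xi_1$, where $f$ has a simple zero and $w$ a pole, $\deg\Omega\leq 2N$. Thus $W$ is a homogeneous polynomial in $f$ and $h$ of degree $2N$.

Since $D(\xi_j)=0$, the definition of $W$ shows that it vanishes at $\xi_j$ to order at least $|k_j|$. A linear form in $f$ and $h$ vanishes at $\xi_j$ only if it is a multiple of $L_j$, and $L_j$ has a simple zero there. The $L_j$ are pairwise non-proportional, so the lemma follows.
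\end{proof}

\subsection{Bilinear identities}\label{bs}
Let $\be_0,\dots,\be_3$ be the standard basis of $\mathbb Z^4$ and $\one$ their sum. For a function $\sigma$ on the even vectors, consider the following three families of equations.

\smallskip
(A) For even $\bk$, with $\pi_0=\sigma(\bk)\sigma(\bk+\one)$ and $\pi_j=\sigma(\bk+\be_0+\be_j)\sigma(\bk+\one-\be_0-\be_j)$ for $j=1,2,3$,
$$b^3c\,\pi_1+e\,\pi_2-a^3d\,\pi_3=0,\qquad cd^2\pi_0-a^2bd^2\pi_2+a^4be^2\pi_3=0.$$

(B) For odd $\bk$, with $\pi_j=\sigma(\bk+\be_j)\sigma(\bk+\one-\be_j)$,
$$bc\,\pi_0-ad\,\pi_2+e\,\pi_3=0,\qquad bc\,\pi_1+e^2\pi_2-d^2\pi_3=0.$$

(C) For odd $\bk$, with $\pi_j=\sigma(\bk+\be_j)\sigma(\bk-\be_j)$,
$$ad\,\pi_0-e^2\pi_1+bc\,\pi_2=0,\qquad e\,\pi_0-d^2\pi_1-bc\,\pi_3=0.$$

\begin{proposition}\label{dp}
The function $\sigma=\hat t$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}.
\end{proposition}

\begin{proof}
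Given $\bx$ and $\by$, put
$$\lambda(z)=\prod_i(x_i-z)\prod_jG(z,y_j),\qquad \lambda(\bar z)=2\prod_j(y_j-z)\prod_iG(x_i,z).$$
For barred or unbarred variables $P$ and $Q$, write $[P,Q,\bx,\bar\by]=C(\bx;\by)\lambda(P)\lambda(Q)\langle P,Q\rangle$. Then
\begin{gather*}
\langle z,z'\rangle=(z'-z)F(z,z',\bx;\by),\qquad \langle \bar z,\bar z'\rangle=(z-z')F(\bx;z,z',\by),\\
\langle z,\bar z'\rangle=G(z,z')F(z,\bx;z',\by),
\end{gather*}
and the three-term Pl\"ucker relation takes the form
$$\langle P_1,P_2\rangle\langle P_3,P_4\rangle-\langle P_1,P_3\rangle\langle P_2,P_4\rangle+\langle P_1,P_4\rangle\langle P_2,P_3\rangle=0.$$
We specialize it in four ways, taking $(\bx;\by)=(\bxi^{\bn^+};\bxi^{\bn^-})$ and using Lemma~\ref{cl}.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|}
\hline
 & (P_1,P_2,P_3,P_4) & \bn & \text{relation}\\
\hline\hline
\text{(A)} & (\xi_0,\xi_1,\xi_2,\xi_3) & \bk & \xi_{01}\xi_{23}\pi_1-\xi_{02}\xi_{13}\pi_2+\xi_{03}\xi_{12}\pi_3=0\\
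\text{(A)} & (\xi_0,\xi_1,\bar\xi_2,\bar\xi_3) & \bk+\be_2+\be_3 & \xi_{01}\xi_{23}\pi_0+G_{02}G_{13}\pi_3-G_{03}G_{12}\pi_2=0\\
\text{(B)} & (\xi_0,\xi_2,\xi_3,\bar\xi_1) & \bk+\be_1 & \xi_{02}G_{13}\pi_3-\xi_{03}G_{12}\pi_2+\xi_{23}G_{01}\pi_0=0\\
\text{(B)} & (\xi_1,\xi_2,\xi_3,\bar\xi_0) & \bk+\be_0 & \xi_{12}G_{03}\pi_3-\xi_{13}G_{02}\pi_2+\xi_{23}G_{01}\pi_1=0\\
\hline
\end{array}$$
Passing from $t^{(\bk)}$ to $\hat t(\bk)$ multiplies all the products by the same number $\prod_jY_{k_j}Y_{k_j+1}$. By \eqref{dif}, these relations are (A) and (B).

Now let $\bk$ be odd and $2N=1+\sum_j|k_j|$. Consider
$$R(x)=\frac{[x,\bx,\bar\by]}{C(\bx;\by)}=\lambda(x)F(x,\bx;\by),\qquad
S(x)=\frac{[\bar x,\bx,\bar\by]}{C(\bx;\by)}=-\lambda(\bar x)F(\bx;x,\by),$$
specialized at $(\bx;\by)=(\bxi^{\bk^+};\bxi^{\bk^-})$. Expansion along the first row shows that $R$ and $S$ have the form \eqref{rs}. The factors $\lambda(x)$ and $\lambda(\bar x)$ vanish at $\xi_j$ to order $k_j^+$ and $k_j^-$, and their product is $-2\prod_jL_j^{|k_j|}$. By Lemma~\ref{wl}, $W/\prod_jL_j^{|k_j|}$ is a linear combination of $f$ and $h$. By the definition of $W$ and Lemma~\ref{cl}, its value at $\xi_j$ is
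$$2(2k_j+1)D'(\xi_j)\,t^{(\bk+\be_j)}t^{(\bk-\be_j)}.$$
The factor $2(2k_j+1)$ is the one in \eqref{yr}. Thus, for some $\kappa_0,\kappa_1\in K$,
$$D'(\xi_j)\pi_j=\kappa_0f(\xi_j)+\kappa_1h(\xi_j),\qquad j=0,1,2,3.$$
By \eqref{val}, the cases $j=0,1$ give $\kappa_0=4ae\pi_0$ and $\kappa_1=4d^2\pi_1$. The cases $j=2,3$ are then (C).
\end{proof}

\subsection{Non-vanishing}
To use the bilinear identities as recursions we need the next fact, which is obtained in \cite{r1} from the limit $\zeta\to-2$. We deduce it instead from the classical rigidity of a rational map with fixed critical values. The map $J$ below is a pull-back in the sense of Klein; see \cite{vs} for such maps in the context of Painlev\'e VI.

\begin{proposition}\label{nv}
For every even $\bk$, $t^{(\bk)}\neq 0$.
\end{proposition}

\begin{proof}
Suppose that $t^{(\bk)}=0$, and let $2N=\sum_j|k_j|$. Up to a non-zero factor, $t^{(\bk)}$ is the determinant formed by the derivatives of order less than $k_j^+$ of the row $x$, and of order less than $k_j^-$ of the row $\bar x$, at the points $\xi_j$. Hence the hypothesis of Lemma~\ref{wl} holds for some $(A,B)\neq(0,0)$, and $W=\kappa\prod_jL_j^{|k_j|}$ with $\kappa\in K$.

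Both $x$ and $g_1/g_0$ have a simple zero at $x=0$, where $w$ has a double zero. So neither lies in $K(w)$, and $R,S\neq 0$. The function
$$\rho=DR^2/S^2,\qquad\text{with}\qquad \rho'=WR/S^3,$$
has odd order at each $\xi_j$. In particular it is non-constant, so $\kappa\neq0$. By \eqref{psi},
$$J=\frac{(1+3\rho)^3}{\rho(1-\rho)^2}=\frac{(\psi_1^2+\psi_2^2+\psi_3^2)^3}{2(\psi_1\psi_2\psi_3)^2}$$
is symmetric in the roots, and hence is a non-constant element of $K(w)$.

Call a point $w_*\in\mathbb P^1(\overline K)$ \emph{special} if $J(w_*)\in\mathbb C\cup\{\infty\}$, that is, if this value is independent of $\zeta$. The points $w_j$ are special, since $\rho(\xi_j)\in\{0,\infty\}$. We claim that any other critical point $w_*$ of $J$ is special too. Write $w_*=w(x_*)$. Then $x_*$ is finite and $D(x_*)W(x_*)\neq 0$, so $R$ and $S$ do not both vanish at $x_*$. If one of them does, then $\rho(x_*)\in\{0,\infty\}$. Otherwise $\rho'(x_*)\neq 0$, and by the chain rule $\rho(x_*)$ is a critical point of the map $\rho\mapsto J$, which is defined over $\mathbb C$. This proves the claim.

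Consider $V=-\partial_\zeta J/\partial_wJ\in K(w)$, where $\partial_\zeta$ is taken at fixed $w$. It is regular at all non-special points. At a finite special point $w_*$, either $J-J(w_*)$ or $1/J$ equals $(w-w_*)^n$ times a unit, with $n\geq 1$. Logarithmic differentiation shows that $V$ is regular there, with $V(w_*)=\partial_\zeta w_*$. The same argument at $w_1=\infty$ gives $V=O(w)$. Thus $V$ is a polynomial of degree at most one, and it vanishes at $w_0=0$. Evaluating $V/w$ at $w_2$ and $w_3$ gives $\partial_\zeta w_2/w_2=\partial_\zeta w_3/w_3$. This is impossible, since $w_3/w_2=t$ depends on $\zeta$.
\end{proof}

\section{Identification of tau functions}\label{is}

We match the two lattices by
\begin{equation}\label{kl}
\bk=(l_0+l_2+l_3,\ -l_2,\ l_0+l_2+l_4,\ l_0+l_1+l_2),
\end{equation}
which is a linear bijection from $\bl\in\mathbb Z^4$ to the even vectors. Let $\mu_{\bl}=\tau_0^{l_0+1}\tau_1^{l_1}\tau_2^{l_2}\tau_3^{l_3}\tau_4^{l_4}$. The normalizing factor of \cite{r3} is
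\begin{align*}
\phi_{\bl}&=\ti^{E}u^{E_u}v^{E_v}\mu_{\bl}\;2^{-l_0(l_0-1)-l_1^2-l_3^2-l_4^2}\\
&\quad\times a^{l_4^2-l_0(l_0-1)-(l_0+l_2)(l_2+l_4)}\;b^{l_3^2-l_0(l_0-1)-(l_0+l_2)(l_2+l_3)}\;c^{(l_0+l_2)(l_1+l_4)-(l_2+l_3)^2-l_3}\\
&\quad\times d^{-3l_2(l_0+l_2+l_4)-(l_0+l_4)(l_4+1)}\;e^{-l_0^2-l_1(l_0+l_1+3l_2+1)-l_2},
\end{align*}
where
\begin{align*}
E&=2\left\{\tbinom{l_1+1}3+\tbinom{l_3+1}3+\tbinom{l_4+1}3+\left(\tbinom{l_3+1}2+l_1l_3+l_2\right)l_4\right\}\\
&\quad+\tbinom{l_3+1}2+\tbinom{l_4+1}2-l_1^2l_3+l_1l_4^2+l_2+l_3+l_4,\\
E_u&=\tfrac12(l_1-l_3)(l_1+l_3+2l_4-1)+2l_2(l_0+l_2),\\
E_v&=\tfrac12(l_1-l_4)(l_1+l_4+2l_3-1)+2l_2(l_0+l_2).
\end{align*}

\begin{theorem}[Rosengren]\label{mt}
For all $\bl\in\mathbb Z^4$, the quotient $\tau_{\bl}/\phi_{\bl}$ belongs to $\mathcal O$ and, with $\bk$ given by \eqref{kl},
$$\X\left(\frac{\tau_{\bl}}{\phi_{\bl}}\right)=Y_{k_0}Y_{k_1}Y_{k_2}Y_{k_3}\,t^{(\bk)}.$$
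\end{theorem}

Writing $\hat\tau(\bk)=\tau_{\bl}/\phi_{\bl}$, we must show that $\X\hat\tau=\hat t$. Table~\ref{tab} lists all the values of $\hat\tau$ that we use, with
$$\beta=qp+\alpha_2,\qquad \beta_1=s_1(\beta),\qquad \beta_2=s_0s_1s_3(\beta).$$
The column $\tau_{\bl}/\mu_{\bl}$ comes from \eqref{eqv}. Rows 1--8 are $\tau_j$ and $s_j(\tau_j)$, and rows 9--12 are $s_2s_j(\tau_j)$, for $j=0,1,3,4$. Rows 13--15 are the images of rows 9, 11, 12 under $s_1$. Rows 16 and 17 are the images of row 10 under $s_3$ and $s_4$, and row 18 is the image of row 12 under $s_0s_1s_3$. The column $\phi_{\bl}/\mu_{\bl}$ is obtained by substituting $(l_0,\dots,l_4)=(m_0-1,m_1,-k_1,m_3,m_4)$ in the definition. The last column is the quotient of these two, simplified by \eqref{tz}.

\begin{table}[ht]
\caption{Tau functions near $\bm=0$.}\label{tab}
\footnotesize
$\renewcommand{\arraystretch}{1.4}\setlength{\arraycolsep}{3pt}
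\begin{array}{|r||c|c|c|c|c|}
\hline
 & \bm & \bk & \tau_{\bl}/\mu_{\bl} & \phi_{\bl}/\mu_{\bl} & \hat\tau(\bk)\\
\hline\hline
1 & (1,0,0,0) & (0,0,0,0) & 1 & 1 & 1\\
2 & (-1,0,0,0) & (-1,-1,-1,-1) & \ti(t-q)/(u^2v^2) & \ti d^5/(64a^5b^5ce^5u^2v^2) & 64a^5b^5ce^5(t-q)/d^5\\
3 & (0,1,0,0) & (-1,0,-1,0) & 1 & d/(8a^2b^2ce^2) & 8a^2b^2ce^2/d\\
4 & (0,-1,0,0) & (0,-1,0,-1) & \ti uv & \ti duv/(8a^2b^2c) & 8a^2b^2c/d\\
5 & (0,0,1,0) & (0,0,-1,-1) & 1 & -d/(8a^2c^2e) & -8a^2c^2e/d\\
6 & (0,0,-1,0) & (-1,-1,0,0) & (1-q)/u & cd/(8a^2be^2u) & 8a^2be^2(1-q)/(cd)\\
7 & (0,0,0,1) & (-1,0,0,-1) & 1 & -1/(8b^2ce) & -8b^2ce\\
8 & (0,0,0,-1) & (0,-1,-1,0) & q/v & -d^3/(8ab^2ce^2v) & -8ab^2ce^2q/d^3\\
\hline
9 & (0,1,1,1) & (-1,1,-1,-1) & \ti(tp-\beta)/(u^2v^2) & \ti e^2u^4v^4/(32abc^5d^3) & -32c^2e^4(tp-\beta)\\
10 & (1,0,1,1) & (0,1,0,-1) & \ti uvp & -\ti abeuv/(4c^2d^2) & -4c^2d^2p/(abe)\\
11 & (1,1,0,1) & (-1,1,0,0) & (p-\beta)/u & ae^2u^3v^2/(4bc^3d^2) & -4d^2e(p-\beta)/a\\
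12 & (1,1,1,0) & (0,1,-1,0) & \beta/v & be^2u^2v^3/(4ac^2d^3) & 4c^2e\beta/b\\
\hline
13 & (0,-1,1,1) & (0,0,0,-2) & -(tp-\beta_1)/(uv) & -1/(32c^2e^2uv) & 32c^2e^2(tp-\beta_1)\\
14 & (1,-1,0,1) & (0,0,1,-1) & \ti v(p-\beta_1) & \ti av/(4d^2) & 4d^2(p-\beta_1)/a\\
15 & (1,-1,1,0) & (1,0,0,-1) & \ti u\beta_1 & \ti bu/(4c^2) & 4c^2\beta_1/b\\
\hline
16 & (1,0,-1,1) & (-1,0,1,0) & \ti v(p-qp+\alpha_3) & \ti abv/(4d^2) & 4d^2(p-qp+\alpha_3)/(ab)\\
17 & (1,0,1,-1) & (1,0,-1,0) & \ti u(qp-\alpha_4) & -\ti abu/(4c^2) & -4c^2(qp-\alpha_4)/(ab)\\
18 & (-1,-1,-1,0) & (-1,-2,0,-1) & -\frac{(t-q)(1-q)\beta_2}{u^2v^2} & -d^2v^2/(256a^6b^5e^2) & \frac{256a^5b^5e^5(t-q)(1-q)\beta_2}{d^5}\\
\hline
\end{array}$
\end{table}

\begin{proposition}\label{pp}
The function $\sigma=\hat\tau$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}.
\end{proposition}

\begin{proof}
We first take $\bk=-\one$ in (A), $\bk=(-1,0,-1,-1)$ in (B) and $\bk=(0,0,0,-1)$ in (C). By rows 1--15 of Table~\ref{tab}, the vector $(\pi_0,\pi_1,\pi_2,\pi_3)$ is, respectively,
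\begin{gather*}
\frac{64abce^2}{d^5}\big(a^4b^4e^3(t-q),\ -a^3d^3e(1-q),\ a^3b^3cd^3,\ b^3cd^2e\,q\big),\\
32c^2e\big(ade(p-\beta),\ -e^3(tp-\beta),\ -bce\beta,\ -abcd\,p\big),\\
\frac{32c^2}{e}\big(-bce^2\beta_1,\ -abcd\,p,\ -ade^2(p-\beta_1),\ e^3(tp-\beta_1)\big).
\end{gather*}
Since $ad^3=te^3$, both equations hold in each case.

Within each family, all choices of $\bk$ differ by lattice translations. It is therefore enough to show that $T^{\bn}$ maps each ratio $\pi_i/\pi_j$ to the corresponding translated ratio. For the factors $\tau_{\bl}$ this holds by definition. The four points occurring in $\pi_i/\pi_j$ form a parallelogram, so it remains to prove that, for fixed $\mathbf g,\mathbf h\in\mathbb Z^4$,
\begin{equation}\label{cov}
T^{\bn}\Phi(\bl)=\Phi(\bl+\bn),\qquad\text{where}\qquad
\Phi(\bl)=\frac{\phi_{\bl}\,\phi_{\bl+\mathbf g+\mathbf h}}{\phi_{\bl+\mathbf g}\,\phi_{\bl+\mathbf h}}.
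\end{equation}
The factors $\mu_{\bl}$ cancel in $\Phi$, and all exponents in $\phi_{\bl}$ other than $E$ are at most quadratic. Hence, up to a factor in $K$ independent of $\bl$,
$$\Phi(\bl)=(-1)^{\mathbf g\cdot M(\bl)\mathbf h}\,u^{\mathbf g\cdot M_u\mathbf h}\,v^{\mathbf g\cdot M_v\mathbf h},$$
where $2M(\bl)$ is the Hessian of the cubic part of $E$, and $M_u$, $M_v$ are the Hessians of $E_u$, $E_v$. That cubic part is $\frac13(l_1^3+l_3^3+l_4^3)-l_1^2l_3+l_3^2l_4+l_1l_4^2+2l_1l_3l_4$. Modulo $2$, the rows and columns corresponding to $l_2$ vanish, and the remaining entries are
$$M(\bl)\equiv\begin{pmatrix}l_1+l_3&l_1+l_4&l_3+l_4\\ l_1+l_4&l_3+l_4&l_1+l_3\\ l_3+l_4&l_1+l_3&l_1+l_4\end{pmatrix},\qquad
M_u\equiv\begin{pmatrix}1&0&1\\0&1&1\\1&1&0\end{pmatrix},\qquad
M_v\equiv\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}.$$
Thus $M(\bn)\equiv(n_3+n_4)M_u+(n_1+n_4)M_v$, and \eqref{cov} follows from \eqref{tuv}.
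\end{proof}

Call a lattice point \emph{good} if Theorem~\ref{mt} holds there.

\begin{lemma}\label{iv}
The points in rows $1$, $3$, $4$, $5$, $7$, $8$, $10$, $12$, $15$, $16$, $17$ and $18$ of Table~\ref{tab} are good.
\end{lemma}

\begin{proof}
By \eqref{seed}, $\X(1-q)=-bc/e$, $\X(t-q)=-3abcd/e^3$ and $\X\beta=\X\beta_1=\X\beta_2=-1/(2c)$. This gives the following values of $\X\hat\tau$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|c|}
\hline
\text{row} & 1 & 3 & 4 & 5 & 7 & 8\\
\X\hat\tau & 1 & 8a^2b^2ce^2/d & 8a^2b^2c/d & -8a^2c^2e/d & -8b^2ce & -8a^2b^2ce/d^2\\
\hline\hline
\text{row} & 10 & 12 & 15 & 16 & 17 & 18\\
\X\hat\tau & 2cd/(ab) & -2ce/b & -2c/b & 2d/a & 2c/b & -384a^6b^7ce/d^4\\
\hline
\end{array}$$
On the other side, $\hat t(0)=1$ and, for $i\neq j$,
$$\hat t(-\be_i-\be_j)=\frac{g_0(\xi_i)g_1(\xi_j)-g_1(\xi_i)g_0(\xi_j)}{\xi_{ij}},\qquad
\hat t(\be_i-\be_j)=\frac{g_1(\xi_j)-\xi_ig_0(\xi_j)}{G_{ij}}.$$
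By \eqref{val} and \eqref{dif}, these give the first eleven values. For the last one, we take the row $\bar x$ at $\xi_0$ and $\xi_1$, its derivative at $\xi_1$, and the row at $\xi_3$:
$$\hat t(-1,-2,0,-1)=\frac{2}{\xi_{01}^2\xi_{13}^2\xi_{03}}
\begin{vmatrix}
-8b^4e&0&0&0\\
0&0&0&-8a^4b^4/d^5\\
0&4a^2b^2/d&4a^2b^2(3b-d^2)/d^3&*\\
{*}&8ac&-8ac&*
\end{vmatrix}
=-\frac{384a^6b^7ce}{d^4}.$$
The starred entries do not contribute.
\end{proof}

For the final step we need the geometry behind (A)--(C). The even vectors form the root lattice $D_4$, with dual lattice $D_4^*=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$. The $24$ unit vectors of $D_4^*$ form three orthonormal frames $\{\pm\nu_1,\dots,\pm\nu_4\}$, one in each non-trivial coset of $D_4$. In coordinates with respect to any of these frames, $D_4^*$ is again $\mathbb Z^4\cup(\mathbb Z+\frac12)^4$.

We call a point $\gamma\in D_4^*\setminus D_4$ a \emph{hole}. It has eight neighbours in $D_4$, forming four antipodal pairs $\gamma\pm\nu_j$. The $\pi_j$ are the products over these pairs, with $\gamma=\bk+\frac12\one$ in (A) and (B), and $\gamma=\bk$ in (C). Thus there are two equations at every hole. We will use the coordinates $\bm$. The change from $\bk$ to $\bm$ is an isometry that preserves $D_4^*$ and maps the even vectors onto the odd ones.

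\begin{proof}[Proof of Theorem~\ref{mt}]
In each of (A), (B), (C), all $2\times2$ minors of the coefficient matrix are non-zero, since $ad^3\neq e^3$. Hence any $\pi_j$ is a $K$-linear combination of any two others. By Proposition~\ref{nv}, $\hat\tau$ is a unit in $\mathcal O$ at every good point. Propositions~\ref{dp} and~\ref{pp} therefore give the following rule.
\begin{quote}
If two antipodal pairs and one further neighbour of a hole are good, then so is the antipode of that neighbour.
\end{quote}
We prove that $\bm$ is good by induction on the odd integer $\|\bm\|^2$.

\smallskip
\emph{The case $\|\bm\|^2=1$.} These points are the neighbours of the hole $\bm=0$. Rows 3, 4 and rows 7, 8 are two good pairs, and rows 1 and 5 are good points in the other two pairs. So all eight points are good.

\smallskip
\emph{The case $\|\bm\|^2=3$.} These points are the midpoints of the edges of the cube $[-1,1]^4$, and we identify them with the edges. If $\varepsilon$ is a vertex of the cube, each antipodal pair at the hole $\varepsilon/2$ consists of a point of norm one and an edge at $\varepsilon$. So if two edges at $\varepsilon$ are good, then all four are. We then call $\varepsilon$ \emph{complete}. By rows 10 and 12, the vertex $(1,1,1,1)$ is complete.

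Suppose that all vertices of some face are complete, and reflect the face in a coordinate that is constant on it. Every vertex of the reflected face has a good edge, leading back to the original face. A second good edge at just one of these vertices makes that vertex complete, and completeness then spreads along the edges of the reflected face. Rows 15, 16, 17 and 18 supply such edges for the successive reflections in $m_1$, $m_3$, $m_4$ and $m_0$. Hence all vertices of the cube are complete.

\smallskip
\emph{The case $\|\bm\|^2>3$.} Choose a unit vector $\nu_1\in D_4^*$ maximizing $\bm\cdot\nu_1$. Label the rest of its frame so that the coordinates $x_j=\bm\cdot\nu_j$ satisfy $x_2\geq x_3\geq x_4\geq0$. Comparison with the unit vector $\frac12\sum_j\nu_j$ gives $x_1\geq x_2+x_3+x_4$.

We claim that $x_1>x_3+1$. Otherwise, $x_2+x_4\leq x_1-x_3\leq 1$. If the $x_j$ are half-integers, this forces $x_2=x_3=x_4=\frac12$ and $x_1\leq\frac32$, so $\|\bm\|^2\leq3$. If they are integers, then either $x_3=0$ and $\|\bm\|^2\leq 2$, or $(x_1,x_2,x_3,x_4)=(2,1,1,0)$ and $\|\bm\|^2$ is even. Each case is a contradiction.

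Now $\bm$ is a neighbour of the hole $\gamma=\bm-\nu_1$, and
$$\|\gamma-\nu_1\|^2=\|\bm\|^2-4(x_1-1),\qquad \|\gamma\pm\nu_j\|^2=\|\bm\|^2-2(x_1\mp x_j-1),\quad j=3,4.$$
These five points are shorter than $\bm$, so they are good by induction. By the rule, $\bm=\gamma+\nu_1$ is good.
\end{proof}

\begin{thebibliography}{IMT}

\bibitem[BM]{bm} V.\ V.\ Bazhanov and V.\ V.\ Mangazeev, \emph{The eight-vertex model and Painlev\'e VI}, J.\ Phys.\ A 39 (2006), 12235--12243.

\bibitem[HR]{hr} C.\ Hagendorf and H.\ Rosengren, \emph{Nearest-neighbour correlation functions for the supersymmetric XYZ spin chain and Painlev\'e VI}, arXiv:2208.13533.

\bibitem[H]{h} N.\ J.\ Hitchin, \emph{Poncelet polygons and the Painlev\'e equations}, in Geometry and Analysis (Bombay, 1992), Tata Inst.\ Fund.\ Res., 1995, 151--185.

\bibitem[IMT]{imt} M.\ Ishikawa, T.\ Mano and T.\ Tsuda, \emph{Determinant structure for $\tau$-function of holonomic deformation of linear differential equations}, arXiv:1706.08373.

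\bibitem[JM]{jm} M.\ Jimbo and T.\ Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients.\ II}, Physica D 2 (1981), 407--448.

\bibitem[Mag]{ma} A.\ P.\ Magnus, \emph{Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials}, J.\ Comput.\ Appl.\ Math.\ 57 (1995), 215--237.

\bibitem[Mas]{m} T.\ Masuda, \emph{On a class of algebraic solutions to the Painlev\'e VI equation, its determinant formula and coalescence cascade}, Funkcial.\ Ekvac.\ 46 (2003), 121--171. Equation numbers refer to arXiv:nlin/0202044.

\bibitem[N]{n} M.\ Noumi, \emph{Remarks on $\tau$-functions for the difference Painlev\'e equations of type $E_8$}, arXiv:1604.06869.

\bibitem[O]{o} K.\ Okamoto, \emph{Studies on the Painlev\'e equations.\ I.\ Sixth Painlev\'e equation $P_{\mathrm{VI}}$}, Ann.\ Mat.\ Pura Appl.\ 146 (1987), 337--381.

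\bibitem[R1]{r1} H.\ Rosengren, \emph{Special polynomials related to the supersymmetric eight-vertex model.\ I.\ Behaviour at cusps}, arXiv:1305.0666.

\bibitem[R2]{r2} H.\ Rosengren, \emph{Special polynomials related to the supersymmetric eight-vertex model.\ II.\ Schr\"odinger equation}, arXiv:1312.5879.

\bibitem[R3]{r3} H.\ Rosengren, \emph{Special polynomials related to the supersymmetric eight-vertex model.\ III.\ Painlev\'e VI equation}, arXiv:1405.5318.

\bibitem[R4]{rs} H.\ Rosengren, \emph{Special polynomials related to the supersymmetric eight-vertex model: a summary}, Comm.\ Math.\ Phys.\ 340 (2015), 1143--1170.

\bibitem[VS]{vs} R.\ Vidunas and J.\ Sekiguchi, \emph{Differential relations for almost Belyi maps}, arXiv:1701.03302.

\bibitem[Y]{y} Y.\ Yamada, \emph{Pad\'e method to Painlev\'e equations}, Funkcial.\ Ekvac.\ 52 (2009), 83--92.

\end{thebibliography}

\end{document}
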